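\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Hyperplane sections and Stillman uniformity]{Hyperplane sections and\\ Stillman uniformity for sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erman, Sam, and Snowden showed that a coherent sheaf on projective space comes from a linear subspace whose dimension is bounded in terms of two adjacent columns of its cohomology table. We give a short proof of this theorem, with an explicit bound and under weaker hypotheses. It uses only the long exact sequence of a hyperplane section and the basic properties of Castelnuovo--Mumford regularity.
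\end{abstract}

\maketitle

\section{Introduction}

Stillman's conjecture, proved by Ananyan and Hochster \cite{AH}, bounds the projective dimension of a homogeneous ideal without reference to the number of variables. Erman, Sam, and Snowden \cite{ESS} found a counterpart for coherent sheaves, in which the bounds make no reference to the ambient projective space. They asked whether their theorem has an elementary proof \cite[\S1.4]{ESS}. This paper gives one.

\subsection{The work of Erman--Sam--Snowden}

Let $\cE$ be a coherent sheaf on the projective space $\bP^n$ over a field $\bk$, and put $\gamma_{i,j}(\cE)=\dim_\bk \rH^i(\cE(j))$. The {\bf cohomology table} of $\cE$ displays $\gamma_{i,j}(\cE)$ in row $i$ and column $i+j$, so that its $k$th column is
\[
\gamma^k(\cE)=\big(\gamma_{0,k}(\cE),\ \gamma_{1,k-1}(\cE),\ \gamma_{2,k-2}(\cE),\ \dots\big).
\]
The main result of \cite{ESS} is the following.

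\begin{theorem}[Erman--Sam--Snowden] \label{thm:ess}
For each pair of vectors $\bb,\bb'$ there is an integer $N$, independent of $n$, such that every coherent sheaf $\cE$ on $\bP^n$ with $\gamma^0(\cE)=\bb$ and $\gamma^1(\cE)=\bb'$ is the pushforward of a coherent sheaf on a linear subspace of dimension at most $N$.
\end{theorem}

Their proof encodes $\cE$ by a matrix over an exterior algebra, using the Tate resolution of \cite{EFS}. It then establishes semicontinuity statements on an infinite dimensional space of such matrices, and applies Draisma's noetherianity theorem \cite{Draisma} repeatedly. It gives no value for $N$. We are not aware of another proof.

\subsection{Main results}

We need only one number from each of the two columns. The {\bf height} $\hgt\gamma^k(\cE)$ is the largest $i$ with $\gamma_{i,k-i}(\cE)\ne0$, or $-1$ if the column is zero. The {\bf size} $|\gamma^k(\cE)|$ is the sum of the entries of the column. We write $\dim\cE$ for the dimension of the support of $\cE$, which is $-1$ for the zero sheaf.

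\begin{theorem} \label{mainthm}
For all integers $s\ge0$ and $m\ge1$ there are explicit integers $d$, $r$, and $N$, depending only on $s$ and $m$, for which the following holds. If $\cE$ is a coherent sheaf on a projective space $\bP^n$ over any field, and
\[
\hgt\gamma^0(\cE)\le s \qquad\text{and}\qquad |\gamma^1(\cE)|\le m,
\]
then:
\begin{enumerate}
\item[(a)] $\dim\cE<d$;
\item[(b)] $\cE$ is $r$-regular;
\item[(c)] $\cE\cong\iota_*\cE_0$ for a linear embedding $\iota\colon\bP^{n_0}\to\bP^n$ with $n_0\le N$ and a coherent sheaf $\cE_0$ on $\bP^{n_0}$.
\end{enumerate}
\end{theorem}

The constants are given in \eqref{eq:constants}. A column of a cohomology table has finite height and finite size, so (c) contains Theorem~\ref{thm:ess}. Part (b) recovers the regularity bound of \cite{ESS}. Their finiteness statement for tables also holds under the weaker hypotheses:

\begin{corollary} \label{cor:finite}
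For fixed $s$ and $m$, the sheaves in Theorem~\ref{mainthm} have only finitely many different cohomology tables.
\end{corollary}

\begin{example} \label{ex:sharp}
Neither hypothesis of Theorem~\ref{mainthm} can be omitted. Let $n\ge1$. For $\cO_{\bP^n}$, column $0$ is $(1,0,\dots)$, while column $1$ has size $n+1$. For $\cO_{\bP^n}(-1)$, column $1$ is $(1,0,\dots)$, while column $0$ has size $1$ and height $n$.
\end{example}

\subsection{Overview of proof}

When $\dim\cE$ is bounded, a single column is known to control the whole table. This goes back to the induction on hyperplane sections of Mumford \cite[Lecture~14]{Mumford} and Kleiman \cite{Kleiman}, and was developed by Brodmann and his collaborators \cite{BMM,BJL}. We reprove the small part of that theory which the theorem needs. Once the regularity and the columns are bounded, (c) follows by counting the linear forms that act on a space of global sections. This last step is a sheaf-theoretic form of the last step in \cite{ESS}.

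The real issue is therefore (a), and the new ingredient is Proposition~\ref{prop:drop}: \emph{the top nonzero entry of column $1$ can be made smaller by cutting with at most $s+1$ hyperplanes.} Cutting never increases the height of a column, and each cut at most doubles its size. So a bounded number of cuts erases column $1$, one row at a time. The sheaf that remains is zero, and this bounds $\dim\cE$.

Proposition~\ref{prop:drop} was suggested by the exactness of the Tate resolution \cite{EFS}, but its proof is a direct diagram chase.

\subsection{Open questions}

Our constants are very large, and we do not know how fast the optimal ones grow. For fixed $s$ one can take $d$ to be polynomial in $m$ (Remark~\ref{rmk:poly}). Can it be taken polynomial in $s$ and $m$ together?

\subsection{Outline}

Standard facts on regularity and hyperplane sections are collected in \S\ref{sec:background}. The dimension bound is proved in \S\ref{sec:dim}, and Theorem~\ref{mainthm} and Corollary~\ref{cor:finite} are deduced from it in \S\ref{sec:proof}.

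\section{Background} \label{sec:background}

All sheaves are coherent sheaves on $\bP^n$, and $V=\rH^0(\cO_{\bP^n}(1))$ is the space of linear forms.

\subsection{Regularity}

A sheaf $\cF$ is {\bf $r$-regular} if $\rH^i(\cF(r-i))=0$ for all $i\ge1$. Besides Serre vanishing, the only result we quote in proving Theorem~\ref{mainthm} is the following one from \cite[Lecture~14]{Mumford}. By flat base change, it holds over every field.

\begin{lemma}[Castelnuovo--Mumford] \label{lem:CM}
If $\cF$ is $r$-regular and $j\ge r$, then $\cF$ is $j$-regular, the map $V\otimes\rH^0(\cF(j))\to\rH^0(\cF(j+1))$ is surjective, and $\cF(j)$ is globally generated.
\end{lemma}

\subsection{Hyperplane sections}

From here until \S\ref{ss:end} we assume that $\bk$ is infinite. A form $x\in V$ is a {\bf nonzerodivisor} on $\cF$ if $x\colon\cF(-1)\to\cF$ is injective, that is, if $x$ vanishes at no associated point of $\cF$. This excludes only finitely many proper subspaces of $V$, so any finite set of sheaves has a common nonzerodivisor. Given a nonzerodivisor $x$, we call the cokernel in
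\[
0\to\cF(-1)\xrightarrow{\ x\ }\cF\to\cF'\to0
\]
a {\bf hyperplane section} of $\cF$, and continue to regard it as a sheaf on $\bP^n$. If $\cF\ne0$ then $\dim\cF'=\dim\cF-1$. A {\bf linear section of codimension $c$} is the result of taking $c$ hyperplane sections in succession.

\begin{lemma} \label{lem:cut}
Let $\cF'$ be a hyperplane section of $\cF$. For every integer $k$:
\begin{enumerate}
\item[(a)] $\hgt\gamma^k(\cF')\le\hgt\gamma^k(\cF)$ and $|\gamma^k(\cF')|\le2|\gamma^k(\cF)|$;
\item[(b)] $|\gamma^k(\cF)|\le|\gamma^{k-1}(\cF)|+|\gamma^k(\cF')|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the exact sequence
\[
\rH^i(\cF(k-1-i))\to\rH^i(\cF(k-i))\to\rH^i(\cF'(k-i))\to\rH^{i+1}(\cF(k-i-1)).
\]
The first term belongs to column $k-1$, and the other three to column $k$. Exactness at the third term gives (a), and exactness at the second gives (b).
\end{proof}

The next lemma is also from \cite[Lecture~14]{Mumford}, where the argument is given for ideal sheaves.

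\begin{lemma} \label{lem:mumford}
If $\cF$ has an $r$-regular hyperplane section $\cF'$, then $\cF$ is $(r+h)$-regular, where $h=\gamma_{1,r-1}(\cF)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:CM}, $\rH^i(\cF'(j))=0$ whenever $i\ge1$ and $i+j\ge r$. Thus for $i\ge2$ and $i+j\ge r$ the map $\rH^i(\cF(j))\to\rH^i(\cF(j+1))$ is injective, and Serre vanishing gives $\rH^i(\cF(j))=0$ in this range.

For $j\ge r$ we have an exact sequence
\[
\rH^0(\cF(j))\xrightarrow{\ \pi_j\ }\rH^0(\cF'(j))\to\rH^1(\cF(j-1))\to\rH^1(\cF(j))\to0.
\]
So $\gamma_{1,j}(\cF)\le\gamma_{1,j-1}(\cF)$, with equality exactly when $\pi_j$ is surjective. If $\pi_j$ is surjective then so is $\pi_{j+1}$, by Lemma~\ref{lem:CM} applied to $\cF'$. Hence the sequence $\gamma_{1,r-1}(\cF),\gamma_{1,r}(\cF),\dots$ decreases strictly until it becomes constant, and by Serre vanishing the constant is $0$. Therefore $\gamma_{1,r-1+h}(\cF)=0$.
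\end{proof}

\section{Linear sections and the dimension bound} \label{sec:dim}

Fix an integer $s\ge0$ for this section.

\subsection{Lowering the top entry}

Let $\cE$ be a sheaf with $\hgt\gamma^0(\cE)\le s$ and $\gamma^1(\cE)\ne0$, and let $t=\hgt\gamma^1(\cE)$. Write $[j]=\{1,\dots,j\}$. Given linear forms $x_1,x_2,\dots$, let $\cE_I$ denote the quotient of $\cE$ by the forms $x_i$ with $i\in I$. Choose $x_1,\dots,x_{n+1}$ in turn, so that $x_j$ is a nonzerodivisor on $\cE_I$ for every $I\subseteq[j-1]$. Each $\cE_I$ is then a linear section of $\cE$ of codimension $|I|$. In particular, $\cE_{[n+1]}=0$.

We follow the entry in row $t$ of column $1$, together with the entries of column $0$:
\[
A_I=\rH^t(\cE_I(1-t)),\qquad B^i_I=\rH^i(\cE_I(-i)).
\]
For $J\subseteq I$, the quotient map $\cE_J\to\cE_I$ induces maps $A_J\to A_I$ and $B^i_J\to B^i_I$.

Let $I\subseteq[j-1]$. By Lemma~\ref{lem:cut}(a), column $1$ of $\cE_I$ has height at most $t$, which means that $\rH^{i+1}(\cE_I(-i))=0$ for $i\ge t$. Twists of the sequence $0\to\cE_I(-1)\to\cE_I\to\cE_{I\cup\{j\}}\to0$ therefore give exact sequences
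\begin{gather}
B^i_I\longrightarrow B^i_{I\cup\{j\}}\xrightarrow{\ \delta\ }B^{i+1}_I\longrightarrow0\qquad(i\ge t), \label{eq:B}\\
B^t_I\xrightarrow{\ x_j\ }A_I\longrightarrow A_{I\cup\{j\}}\longrightarrow0. \label{eq:A}
\end{gather}
Both are natural with respect to inclusions $J\subseteq I$ of subsets of $[j-1]$.

\begin{lemma} \label{lem:span}
For every $I\subseteq[n+1]$ and $i\ge t$, the space $B^i_I$ is spanned by the images of the spaces $B^i_J$ with $J\subseteq I$ and $|J|\le s-i$.
\end{lemma}

\begin{proof}
We use induction on $|I|$, for all $i\ge t$ at once. Suppose that $I=\emptyset$. If $i\le s$ we can take $J=\emptyset$, and if $i>s$ then $B^i_\emptyset=0$ because $\hgt\gamma^0(\cE)\le s$.

Now assume the statement for some $I\subseteq[j-1]$, and let $b\in B^i_{I\cup\{j\}}$. By induction, $\delta(b)\in B^{i+1}_I$ is the sum of the images of classes $c_J\in B^{i+1}_J$, where $J\subseteq I$ and $|J|\le s-i-1$. Use \eqref{eq:B} for $J$ to lift each $c_J$ to a class $b_J\in B^i_{J\cup\{j\}}$, and note that $|J\cup\{j\}|\le s-i$. Subtracting the images of the $b_J$ from $b$ leaves a class in the kernel of $\delta$, by naturality. This class comes from $B^i_I$, by \eqref{eq:B} for $I$, so it lies in the required span by induction.
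\end{proof}

\begin{proposition} \label{prop:drop}
We have $t\le s$, and $\cE$ has a linear section $\cF$ of codimension at most $s-t+1$ with $\gamma_{t,1-t}(\cF)<\gamma_{t,1-t}(\cE)$.
\end{proposition}

\begin{proof}
Since $A_\emptyset\ne0$ and $A_{[n+1]}=0$, there is a $j$ for which $A_{[j-1]}\to A_{[j]}$ is not injective. By \eqref{eq:A}, the map $x_j\colon B^t_{[j-1]}\to A_{[j-1]}$ is nonzero. By Lemma~\ref{lem:span}, it is nonzero on the image of $B^t_J$ for some $J\subseteq[j-1]$ with $|J|\le s-t$. In particular $t\le s$. By naturality, $x_j\colon B^t_J\to A_J$ is nonzero, so \eqref{eq:A} gives
\[
\dim_\bk A_{J\cup\{j\}}<\dim_\bk A_J\le\dim_\bk A_\emptyset.
\]
The second inequality holds because $A_\emptyset\to A_J$ is a composite of surjections from \eqref{eq:A}. Take $\cF=\cE_{J\cup\{j\}}$.
\end{proof}

The inequality $t\le s$ is well known; see for instance \cite[\S1.1]{ES}. The bound on the codimension is attained by $\cO_{\bP^n}(-1)$, for which $s=n$ and $t=0$.

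\subsection{Bounding the dimension}

Define integers $D_t(m)$, for $t\ge-1$ and $m\ge1$, by
\[
D_{-1}(m)=0,\qquad D_t(m)=(s+1)m+D_{t-1}\big(2^{(s+1)m}m\big).
\]

\begin{proposition} \label{prop:dim}
If $\hgt\gamma^0(\cE)\le s$, $\hgt\gamma^1(\cE)\le t$, and $|\gamma^1(\cE)|\le m$, then $\dim\cE<D_t(m)$.
\end{proposition}

\begin{proof}
We use induction on $t$. If $t=-1$ then $\cE$ is $1$-regular and $\rH^0(\cE(1))=0$, so $\cE=0$ by Lemma~\ref{lem:CM}.

Let $t\ge0$. By Lemma~\ref{lem:cut}(a), both height bounds pass to linear sections. We may therefore apply Proposition~\ref{prop:drop} repeatedly, for as long as the entry $\gamma_{t,1-t}$ is nonzero. After at most $m$ applications we reach a linear section $\cF$ of codimension at most $(s+1)m$ with $\hgt\gamma^1(\cF)\le t-1$. Lemma~\ref{lem:cut}(a) also gives $|\gamma^1(\cF)|\le2^{(s+1)m}m$. By induction,
\[
\dim\cE\le(s+1)m+\dim\cF<D_t(m). \qedhere
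\]
\end{proof}

\begin{remark} \label{rmk:poly}
Iterating the exact sequence in Lemma~\ref{lem:cut} shows that a linear section $\cF$ of codimension $c$ satisfies $\gamma_{i,1-i}(\cF)\le\sum_p\binom cp\gamma_{i+p,1-i-p}(\cE)$. Only $p\le s$ contributes, so $|\gamma^1(\cF)|\le(c+1)^s|\gamma^1(\cE)|$. The factor $2^{(s+1)m}$ in the recursion can thus be replaced by $((s+1)m+1)^s$, and the bound becomes a polynomial in $m$.
\end{remark}

\section{Proof of Theorem~\ref{mainthm}} \label{sec:proof}

\subsection{Sheaves of bounded dimension}

The following proposition is a crude version of known bounds \cite{BMM,BJL}. Define integers $R_d(m)$, for $d\ge0$ and $m\ge1$, by
\[
R_0(m)=1,\qquad R_d(m)=\rho+m(2\rho)^d\quad\text{where }\rho=R_{d-1}(2m).
\]

\begin{proposition} \label{prop:reg}
If $\dim\cE<d$ and $|\gamma^1(\cE)|\le m$, then $|\gamma^k(\cE)|\le m(2k)^d$ for all $k\ge1$, and $\cE$ is $R_d(m)$-regular.
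\end{proposition}

\begin{proof}
We use induction on $d$. There is nothing to prove if $\cE=0$, and this covers the case $d=0$. Otherwise, take a hyperplane section $\cE'$. Then $\dim\cE'<d-1$, and $|\gamma^1(\cE')|\le2m$ by Lemma~\ref{lem:cut}(a). Lemma~\ref{lem:cut}(b) and the inductive hypothesis give
\[
|\gamma^k(\cE)|\le m+\sum_{j=2}^k|\gamma^j(\cE')|\le m+(k-1)\cdot2m(2k)^{d-1}\le m(2k)^d.
\]
By induction, $\cE'$ is $\rho$-regular for $\rho=R_{d-1}(2m)$. Since $\gamma_{1,\rho-1}(\cE)\le|\gamma^\rho(\cE)|\le m(2\rho)^d$, Lemmas~\ref{lem:mumford} and~\ref{lem:CM} show that $\cE$ is $R_d(m)$-regular.
\end{proof}

\subsection{Conclusion} \label{ss:end}

The field $\bk$ is now arbitrary again.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Put
\begin{equation} \label{eq:constants}
d=D_s(m),\qquad r=R_d(m),\qquad N=m^2(2r+2)^{2d}.
\end{equation}
Extending scalars to the algebraic closure of $\bk$ changes neither the cohomology table of $\cE$ nor $\dim\cE$, so the numerical results above apply to $\cE$. We have $\hgt\gamma^1(\cE)\le s$, by Proposition~\ref{prop:drop} if this column is nonzero and trivially otherwise. Proposition~\ref{prop:dim} now gives (a). Proposition~\ref{prop:reg} gives (b), and shows that $\rH^0(\cE(r))$ and $\rH^0(\cE(r+1))$ have dimension at most $m(2r+2)^d$.

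For (c) we work over $\bk$ itself. If $\cE=0$, any $\bk$-point of $\bP^n$ will do, so assume that $\cE\ne0$. Let $U$ be the kernel of the linear map
\[
V\to\Hom_\bk\big(\rH^0(\cE(r)),\,\rH^0(\cE(r+1))\big)
\]
given by multiplication. Then $\dim_\bk V/U\le N$. The sheaf $\cE(r)$ is globally generated by Lemma~\ref{lem:CM}, so every form in $U$ annihilates $\cE$. In particular $U\ne V$. Thus $U$ generates the ideal sheaf of a linear subspace $\iota\colon\bP^{n_0}\to\bP^n$ with $n_0=\dim_\bk V/U-1\le N$. This ideal sheaf annihilates $\cE$, and so $\cE\cong\iota_*\iota^*\cE$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Brodmann, Jahangiri, and Linh \cite[Theorem~3.5]{BJL} prove that, for fixed $d$ and $m$, the coherent sheaves $\cE$ with $\dim\cE<d$ and $|\gamma^1(\cE)|\le m$ have finitely many cohomology tables, even when the field and the ambient projective space vary. Theorem~\ref{mainthm}(a) supplies the required $d$.
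\end{proof}

\end{document}
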